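\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newenvironment{Proof}[1][Proof]{\noindent{\it #1}.}%
{\hspace*{\fill}\rule{1ex}{1ex}\par\medskip}

\newcommand{\Alg}{\mathcal{A}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sy}{\mathscr{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\varGamma}
\newcommand{\gten}{\G^{\otimes}}
\newcommand{\gdw}{{}_W\G^{\wedge}}
\newcommand{\gds}{{}_s\G^{\wedge}}
\newcommand{\gdu}{{}_u\G^{\wedge}}
\newcommand{\JW}{{}_WJ}
\newcommand{\Js}{{}_sJ}
\newcommand{\Ju}{{}_uJ}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\rac}{\triangleleft}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\dl}{\Delta_\ell}
\newcommand{\dr}{\Delta_{\mathrm r}}
\DeclareMathOperator{\rank}{rank}

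\begin{document}

\title{The Exterior Algebras of $SL_q(N)$ by a Rank Count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q$ be transcendental and let $\G$ be one of the standard
$N^2$-dimensional bicovariant first order calculi on $SL_q(N)$.
Heckenberger and Sch\"uler showed that the universal, the second
antisymmetrizer and Woronowicz' exterior algebra of $\G$ agree for
$N\ge3$, while for $N=2$ the universal one is larger. They also found
that the spaces of invariant forms have the same dimensions as on
$GL(N)$, and that bi-invariant forms are closed.
\\
We give a short proof of all these results. It rests on the fact that
the rank of a matrix cannot grow under the substitution $q=1$, and on
the triangular action of the single element $u^1_1$.
\end{abstract}

\noindent{\bf 1.}
In Woronowicz' theory \cite{Wo} a bicovariant first order differential
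calculus (FODC) $\G$ over a Hopf algebra $\Alg$ can be extended to
higher order forms in more than one way. The standard FODC on quantum
groups of type A go back to \cite{CSWW,J}. Their higher order forms
were studied in \cite{Tsy,FP,LS}, and the Hopf structure of exterior
algebras in \cite{Brz}.

Three quotients of the tensor algebra $\gten$ over $\Alg$ are in use.
In Sweedler's notation put
\[
\om(a)=Sa_{(1)}\,\dd a_{(2)},\qquad
\Sy(a)=\om(a_{(1)})\ot\om(a_{(2)}),\qquad
\RR=\ker\ve\cap\ker\om ,
\]
and let $A_k$ be the $k$th antisymmetrizer of the braiding $\sigma$,
so that $A_2=I-\sigma$. The ideals $\Ju$ and $\Js$ are generated by
$\Sy(\RR)$ and by $\ker A_2$, and $\JW=\bigoplus_k\ker A_k$. The
quotients $\gdu$, $\gds$, $\gdw$ are the {\em universal}, the {\em
second antisymmetrizer} and {\em Woronowicz' exterior algebra}.

Our aim is to reprove the results of Heckenberger and Sch\"uler
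\cite{HS}, stated below as Theorems \ref{left}--\ref{usw}. The first
two describe the invariant forms in $\gdw$. They are announced in
\cite{HS} and proved in \cite{Sch1} from the spectral decomposition of
$A_k$ in the tensor square of the Iwahori--Hecke algebra. The third
compares the three ideals. In \cite{HS} the equality $\Js=\JW$ is
deduced from Theorem~\ref{left}, Tsygan's presentation \cite{Tsy},
transmutation and Koszul duality. The equality $\Ju=\Js$ needs explicit
elements of $\RR$ and a determinant computation of several pages.

None of these tools is needed here. Let $\nu$ be the bi-invariant
1-form. One chain of three inequalities shows that $\nu\ot\nu$
generates $\JW$ and that $\gdw$ has the classical size
(Proposition~\ref{count}). The same kind of count determines the
antipode on bi-invariant forms (Proposition~\ref{anti}). Finally, for
$N\ge3$ a polynomial in $u^1_1$ provides an element of $\RR$ which
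$\Sy$ maps to $\nu\ot\nu$, because $0,1,2$ are distinct modulo $N$
(Proposition~\ref{univ}). We quote only the general theory of
bicovariant calculi, the definition of $\G$, the classical behaviour of
corepresentations for transcendental $q$, and the dual Cauchy formula.

Several of the ideas have earlier sources. Berenstein and Zwicknagl
\cite{BZ} bound braided exterior algebras by specialization. Berenstein
and Greenstein \cite[Proposition~2.19]{BG} use specialization to
identify a quadratic algebra with a Nichols--Woronowicz algebra, and
the last step of Proposition~\ref{count} is an argument of this type.
That $\nu\ot\nu$ generates the quadratic relations is shown by an
$R$-matrix calculation in \cite{HS}, and for the orthogonal and
symplectic groups in \cite{Sch2}. The use of the antipode imitates the
classical argument with the inversion of a Lie group, and the antipode
of $\gten$ is among the tools of \cite{Sch1} too.

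Section 2 collects the definitions, states the theorems, and gives the
proofs.

\bigskip\noindent{\bf 2.}
Throughout, $q\in\C$ is transcendental, $N\ge2$, and $\Alg$ is the
coordinate Hopf algebra $GL_q(N)$ or $SL_q(N)$ of \cite{FRT}, with
fundamental corepresentation $(u^i_j)$. Recall that
$S^2u^i_j=q^{2(i-j)}u^i_j$. We put $Q=q-q^{-1}$ and $r=q^{-1}Q$. The
symbol $[\,\cdot\,]$ is $1$ if the enclosed condition holds and $0$
otherwise. The subscripts $\ell$ and $\ii$ denote left-invariant and
bi-invariant parts, and $P(\,\cdot\,,t)$ is the Poincar\'e series.

\medskip\noindent{\em Bicovariant calculi.}
The facts in this paragraph hold for every bicovariant FODC, see
\cite{Wo} and \cite[Chapters 13, 14]{KS}. The left-invariant elements
of $\gten$ form the tensor algebra $T=\bigoplus_kT^k$ of the vector
space $T^1=\G_\ell$, and $\gten=\Alg\ot T$ as a left module. We write
products in $\gten$ and in its quotients by juxtaposition. The formula
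$\rho\rac a=Sa_{(1)}\,\rho\,a_{(2)}$ makes $T$ a right $\Alg$-module
algebra. The braiding is an automorphism of bicovariant bimodules with
\begin{equation}\label{sig}
\sigma(xy)=y_{(0)}\,(x\rac y_{(1)}),\qquad x,y\in T^1,
\end{equation}
where $\dr y=y_{(0)}\ot y_{(1)}$. The antisymmetrizer is
$A_k=\sum_w\mathrm{sgn}(w)\sigma_w$, where $w$ runs over the
permutations of $k$ letters and $\sigma_w$ is the lift of a reduced
word for $w$. Its kernel is $\Alg\ot\ker(A_k|_{T^k})$. A submodule
$X\subseteq T^2$ generates in $\gten$ the ideal $\Alg\ot(X)$, where
$(X)$ is the ideal it generates in $T$. So we may compare ideals inside
$T$, and from now on $A_k$ means the restriction to $T^k$.

The algebra $\gten$ is a graded Hopf algebra with $\Delta=\dl+\dr$ on
$\G$, and $\JW$ is a Hopf ideal. The antipode interchanges left- and
right-invariant forms. For $x\in T^1$ and forms $\rho,\eta$ of degrees
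$k,n$ it satisfies
\begin{equation}\label{S}
Sx=-x_{(0)}\,Sx_{(1)},\qquad S(\rho\eta)=(-1)^{kn}\,S\eta\,S\rho .
\end{equation}
Each of $\gdu$, $\gds$, $\gdw$ is generated by $\Alg$ and $\dd\Alg$ and
has a unique differential extending $\dd$. In each of them the
Maurer--Cartan equation $\dd\om(a)=-\Sy(a)$ holds.

\medskip\noindent{\em The calculi $\G_{\tau,z}$.}
Let $\tau=\pm$ and $z\in\C^\times$. For $SL_q(N)$ we require
$z^N=q^{-2\tau}$, following the normalization of \cite{Sch1}. Let
\[
\hat R^{ab}_{cd}=q^{\delta_{ab}}\delta_{ad}\delta_{bc}
+Q\,[a<b]\,\delta_{ac}\delta_{bd}.
\]
For $\G=\G_{\tau,z}$ the space $T^1$ has a basis $\nu^i_j$,
$1\le i,j\le N$, with
\begin{equation}\label{def}
\dr\nu^i_j=\sum_{m,n}\nu^m_n\ot S(u^i_m)u^n_j,\qquad
\nu^i_j\rac u^m_n=z\sum_{a,b,c}
(\hat R^\tau)^{im}_{ab}\,\nu^b_c\,(\hat R^\tau)^{ac}_{jn}.
\end{equation}
The form $\nu=\sum_iq^{-2i}\nu^i_i$ is bi-invariant, and
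$\dd a=\nu a-a\nu$. On $SL_q(2)$ these are the calculi $4D_\pm$.

The reversal $i\mapsto i'=N+1-i$ of all indices turns $\hat R^{-1}$
into the matrix $\hat R$ for the parameter $q^{-1}$. Hence
$u^i_j\mapsto u^{i'}_{j'}$, $\nu^i_j\mapsto q^{2N+2}\nu^{i'}_{j'}$
identifies $(\Alg,\G_{-,z},\nu)$ at $q$ with $(\Alg,\G_{+,z},\nu)$ at
$q^{-1}$. {\em In all formulas and proofs we therefore take $\tau=+$.}

Define operators on $T^k$ by $t^m_n\rho=z^{-k}\rho\rac u^m_n$. They obey
\begin{equation}\label{mult}
t^m_n(\rho\eta)=\sum_p t^m_p(\rho)\,t^p_n(\eta),
\end{equation}
and inserting $\hat R$ into \eqref{def} gives
\begin{equation}\label{t}
\begin{split}
t^m_n\nu^i_j={}&\delta_{mn}\,q^{\delta_{im}+\delta_{jm}}\nu^i_j
+Qq^{\delta_{im}}[j=m<n]\,\nu^i_n\\
&+Qq^{\delta_{jn}}[i=n<m]\,\nu^m_j+Q^2[i=j<\min(m,n)]\,\nu^m_n .
\end{split}
\end{equation}
Sum this over $i=j$ with coefficients $q^{-2i}$ and use
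$Qq^{1-2p}+Q^2\sum_{i<p}q^{-2i}=r$ for $p=\min(m,n)$. The result is
\begin{equation}\label{tnu}
t^m_n\nu=\delta_{mn}\nu+r\,\nu^m_n .
\end{equation}

\medskip\noindent{\em Weights.}
Restricting $\dr$ to the diagonal torus gives $\nu^i_j$ the weight
$\epsilon_j-\epsilon_i$. Let $T^k_0$ be the part of $T^k$ of weight
zero. It is spanned by the monomials in the $\nu^i_j$ whose lower
indices are a rearrangement of the upper ones. By \eqref{mult} and
\eqref{t}, $t^m_n$ shifts weights by $\epsilon_n-\epsilon_m$. We shall
use that $\Alg$ is cosemisimple, and that its simple comodules have the
same characters as the simple rational modules of the classical group
\cite[Chapter~11]{KS}.

\medskip\noindent{\em Specialization.}
Let $\OO\subset\C$ be the ring of all $f(q)$, where $f$ is a rational
function over $\mathbb Q$ without a pole at $1$. As $q$ is
transcendental, $f(q)\mapsto f(1)$ is a well-defined ring homomorphism.
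Call a vector in $T^k$, or an operator on $T^k$, {\em regular} if its
entries in the monomial basis lie in $\OO$. Applying the homomorphism
to the entries gives its {\em limit}, denoted by a bar. A minor with
nonzero limit is nonzero. So for every matrix $M$ over $\OO$,
\begin{equation}\label{rank}
\rank M\ge\rank\overline M .
\end{equation}

By \eqref{mult} and \eqref{t} the block matrix of the operators $t^m_n$
on $T^k$ is regular with limit $I$. Its determinant is thus a unit of
$\OO$, and its inverse is also regular with limit $I$. The blocks of the
inverse are the operators $\rho\mapsto z^k\rho\rac Su^m_n$. Hence
\begin{equation}\label{reg}
\rho\mapsto\rho\rac S(u^i_j)u^m_n
\quad\text{is regular on $T^k$, with limit }\delta_{ij}\delta_{mn}I,
\end{equation}
and its matrix depends neither on $z$ nor on the choice of $\Alg$. By
\eqref{sig} and \eqref{def}, $\sigma$ has the same independence and is
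regular, with the flip as its limit. So $A_k$ is regular and
$\overline A_k$ is the ordinary antisymmetrizer, of rank
$\binom{N^2}{k}$.

\medskip
We can now state the results of \cite{HS}.

\begin{thm}\label{left}
Let $\G=\G_{\tau,z}$ over $GL_q(N)$ or $SL_q(N)$. Then
\[
P(\gdw_\ell,t)=(1+t)^{N^2}.
\]
For fixed $\tau$, the differential graded algebra $\gdw_\ell$ is the
same for all $z$ and for both quantum groups.
\end{thm}

\begin{thm}\label{bi}
Let $\Alg$ and $\G$ be as in Theorem~\ref{left}.
\begin{description}
\item[(i)] $P(\gdw_\ii,t)=(1+t)(1+t^3)\cdots(1+t^{2N-1})$.
\item[(ii)] The algebra $\gdw_\ii$ is graded commutative.
\item[(iii)] All forms in $\gdw_\ii$ are closed, and $\gdw_\ii$ embeds
into the de Rham cohomology of $\gdw$.
\end{description}
\end{thm}

\noindent Remark. In particular, the left-invariant forms of top degree
$N^2$ form a line, and they are bi-invariant.

\begin{thm}\label{usw}
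Let $\G=\G_{\tau,z}$ over $SL_q(N)$.
\begin{description}
\item[(i)] $\Js=\JW$ for $N\ge2$.
\item[(ii)] $\Ju=\Js$ for $N\ge3$.
\item[(iii)] Let $N=2$. Then $\om_1=\sum_iq^{-2i}\om(u^i_i)$ is a
nonzero multiple of $\nu$, and $\gds_\ell=\gdu_\ell/(\om_1^2)$. In
$\gdu$ we have $\dd\nu=2\nu^2\ne0$.
\end{description}
\end{thm}

\noindent Remark. Equal ideals give equal differential graded algebras,
and hence equal left-invariant subalgebras.

\medskip
We first derive the theorems from Propositions
\ref{count}--\ref{univ} below, whose proofs do not use them.

\medskip
\begin{Proof}[Proof of Theorem \ref{left}]
The Poincar\'e series is given by Proposition~\ref{count}. Since
$\nu^2=0$ in $\gdw$, the graded commutator with $\nu$ is a differential.
It extends $\dd\colon\Alg\to\G$, so for every $k$-form $\rho$
\begin{equation}\label{inner}
\dd\rho=\nu\rho-(-1)^k\rho\nu .
\end{equation}
Thus $\sigma$ and $\nu$ determine $\gdw_\ell$ together with its
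differential, and neither depends on $z$ or $\Alg$.
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{bi}]
(i) The comodule map $A_k$ preserves weight spaces, and \eqref{rank}
applies to each of them. By Proposition~\ref{count} the total ranks of
$A_k$ and $\overline A_k$ agree, so the ranks agree on every weight
space. Therefore $T^k/\ker A_k$ has the character of
$\bigwedge^k(V^*\ot V)$, $V=\C^N$, and the two spaces of invariants have
the same dimension. By the dual Cauchy formula \cite[I.4]{Mac},
\[
\textstyle\bigwedge^k(V^*\ot V)=\bigoplus_\lambda
V_\lambda^*\ot V_{\lambda'},
\]
where $\lambda$ runs over the diagrams with $k$ boxes inside the
$N\times N$ square. By Schur's lemma the invariants are counted by the
diagrams with $\lambda=\lambda'$. Cutting these into diagonal hooks
identifies them with the partitions of $k$ into distinct odd parts less
than $2N$.

(ii) For bi-invariant $\rho,\eta$ of degrees $k,n$,
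Proposition~\ref{anti} and \eqref{S} give
\[
\rho\eta=(-1)^{k+n}S(\rho\eta)=(-1)^{k+n+kn}S\eta\,S\rho
=(-1)^{kn}\eta\rho .
\]

(iii) Closedness follows from (ii) and \eqref{inner}. Let $h$ be the
Haar functional of $\Alg$. Then
$\Pi=(h\ot\id\ot h)(\dl\ot\id)\dr$ projects $\gdw$ onto $\gdw_\ii$ and
commutes with $\dd$. If $\rho=\dd\eta$ is bi-invariant, then
$\rho=\Pi\dd\eta=\dd\Pi\eta=0$.
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{usw}]
Part (i) is contained in Proposition~\ref{count}, and (ii) in
Proposition~\ref{univ}(i). Let $N=2$, so $z=\pm q^{-1}$. From
$\dd a=\nu a-a\nu$ we get, for any $N$,
\begin{equation}\label{om}
\om(a)=\nu\rac a-\ve(a)\nu,\qquad
\Sy(a)=\nu^2\rac\bigl(a-\ve(a)\bigr)-\nu\,\om(a)-\om(a)\,\nu .
\end{equation}
The second formula follows by inserting the first into
$\om(a_{(1)})\om(a_{(2)})$. By \eqref{tnu},
$\om_1=\bigl(z(1+q^{-4})-q^{-2}-q^{-4}\bigr)\nu\ne0$.
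Proposition~\ref{univ}(ii) now gives $\gds_\ell=\gdu_\ell/(\om_1^2)$ and
$\nu^2\ne0$ in $\gdu$. It also shows that the first term of $\Sy(a)$ in
\eqref{om} vanishes in $\gdu$. So the Maurer--Cartan equation yields
$\dd\om_1=\nu\om_1+\om_1\nu$, that is, $\dd\nu=2\nu^2$.
\end{Proof}

\begin{prp}\label{count}
Let $X=\nu^2\rac\Alg$. Then $\ker A_k=(X)\cap T^k$ and
$\rank A_k=\binom{N^2}{k}$ for all $k$. In particular $\ker A_2=X$.
\end{prp}

\begin{Proof}
By \eqref{sig}, $\sigma$ fixes $\nu^2$. Since $\sigma$ commutes with
$\rac$, we have $X\subseteq\ker A_2$. Since $\JW$ is an ideal,
$(X)\cap T^k\subseteq\ker A_k$.

The operators $D^m_n=r^{-1}(t^m_n-\delta_{mn}I)$ preserve $X$, and
$D^m_n\nu=\nu^m_n$ by \eqref{tnu}. They are regular on $T^1$ by
\eqref{t}, because $Q/r$ and $(q-1)/r$ lie in $\OO$. By \eqref{mult},
\[
D^m_n(xy)=D^m_n(x)\,y+x\,D^m_n(y)+r\sum_pD^m_p(x)D^p_n(y),
\qquad x,y\in T^1 .
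\]
So they are regular on $T^2$, and their limits obey the Leibniz rule.
Write $\{x,y\}=xy+yx$. The regular vectors $D^i_j(\nu^2)$ and
$D^m_nD^i_j(\nu^2)$ of $X$ then have the limits
\[
\{\nu^i_j,\overline\nu\}\qquad\text{and}\qquad
\{\nu^i_j,\nu^m_n\}+\{\overline D{}^m_n\nu^i_j,\overline\nu\}.
\]
The last summand is a combination of limits of the first kind. Hence
these limits span all symmetric tensors. Multiplying by monomials on
both sides, we obtain regular vectors of $(X)\cap T^k$ whose limits span
$\ker\overline A_k$. Apply \eqref{rank} to these vectors and to $A_k$:
\[
\dim\ker\overline A_k\ \le\ \dim\bigl((X)\cap T^k\bigr)\ \le\
\dim\ker A_k\ \le\ \dim\ker\overline A_k .
\]
So equality holds throughout.
\end{Proof}

\begin{prp}\label{anti}
Every bi-invariant $k$-form $\rho\in\gdw$ satisfies $S\rho=(-1)^k\rho$.
\end{prp}

\begin{Proof}
By \eqref{S}, $S^2$ is multiplicative and fixes $\nu$. Hence
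$S^2(\nu\rac a)=\nu\rac S^2a$, and \eqref{tnu} gives
$S^2\nu^i_j=q^{2(i-j)}\nu^i_j$. Thus $S^2$ is the identity on $T^k_0$.
As $\rho$ has weight zero, $S^2\rho=\rho$. It remains to find the sign.

Let $\pi=\ve\ot\id\colon\Alg\ot T\to T$. For $\xi\in\gten$, $x\in T^1$
and $a\in\Alg$ we have $\pi(\xi xa)=(\pi(\xi)x)\rac a$. Put
$K=(-1)^k\pi S$ on $T^k$. Then $K(1)=1$, and \eqref{S} gives
\[
K(x\eta)=(-1)^{k-1}\bigl(K(\eta)\,x_{(0)}\bigr)\rac Sx_{(1)},
\qquad x\in T^1,\ \eta\in T^{k-1}.
\]
For $x=\nu^i_j$ we have
$x_{(0)}\ot Sx_{(1)}=\sum_{m,n}\nu^m_n\ot q^{2(i-m)}S(u^n_j)u^i_m$.
By \eqref{reg} and induction, $K$ is regular with limit
$x_1\cdots x_k\mapsto(-1)^{k(k-1)/2}x_k\cdots x_1$. So $A_k(I+K)$ has
the limit $2\overline A_k$, and \eqref{rank} and
Proposition~\ref{count} give
\[
\rank A_k(I+K)\ge\rank A_k .
\]
Both $S$ and $\pi$ preserve $\JW$, so $K$ acts on $T^k/\ker A_k$. The
inequality says that $I+K$ is surjective there, hence injective. On
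bi-invariant forms $K=(-1)^kS$, because $S$ maps them to bi-invariant
forms. Therefore $(I+K)(I-K)\rho=\rho-S^2\rho=0$, and $K\rho=\rho$.
\end{Proof}

\begin{prp}\label{univ}
Let $\Alg=SL_q(N)$.
\begin{description}
\item[(i)] If $N\ge3$, then $\Sy(\RR)=\ker A_2$.
\item[(ii)] If $N=2$, then $\Sy(\RR)=\nu^2\rac\ker\ve$ and
$\ker A_2=\Sy(\RR)\oplus\C\nu^2$.
\end{description}
\end{prp}

\begin{Proof}
By \eqref{om}, $\RR$ consists of the $a\in\ker\ve$ with $\nu\rac a=0$,
and
\begin{equation}\label{SR}
\Sy(a)=\nu^2\rac a\qquad\text{for }a\in\RR .
\end{equation}
Consider the action of $u^1_1$ on $T^k_0$. Every term of \eqref{t}
except the first increases the sum of the indices. By \eqref{mult}, the
action is therefore triangular when the monomials are ordered by the
sum of their indices. The diagonal entry at a monomial is $z^kq^c$,
where $c$ is the number of its indices equal to $1$. In weight zero $c$
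is even. Since $q^2=z^{-N}$, every eigenvalue on $T^k_0$ has the form
\[
z^n\quad\text{with}\quad n\equiv k\pmod N .
\]
As $z$ is not a root of unity, the spectrum on $T^2_0$ is disjoint from
that on $T^1_0$. For $N\ge3$ it is also disjoint from that on
$T^0_0=\C$, where $\Alg$ acts by $\ve$. Apply the Chinese remainder
theorem to the characteristic polynomials. It gives a polynomial $e$ in
$u^1_1$ such that
\[
\nu^2\rac e=\nu^2,\qquad\nu\rac e=0,\qquad
\text{and, if }N\ge3,\quad\ve(e)=0 .
\]

(i) For every $a\in\Alg$ we have $ea\in\RR$ and $\Sy(ea)=\nu^2\rac a$.
Thus $\Sy(\RR)=\nu^2\rac\Alg=\ker A_2$ by \eqref{SR} and
Proposition~\ref{count}.

(ii) The same argument applies to $a\in\ker\ve$. It gives
$\Sy(\RR)=\nu^2\rac\ker\ve$ and hence $\ker A_2=\Sy(\RR)+\C\nu^2$. The
sum is direct, with $\nu^2\notin\Sy(\RR)$, once we have a functional $g$
on $T^2$ with $g(\rho\rac a)=\ve(a)g(\rho)$ and $g(\nu^2)\ne0$. Since
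$z^2=q^{-2}$, the first condition means
\begin{equation}\label{g}
g\circ t^m_n=q^2\delta_{mn}\,g .
\end{equation}
With $(x_1,x_2,x_3,x_4)=(\nu^1_1,\nu^1_2,\nu^2_1,\nu^2_2)$, formula
\eqref{t} reads
\[
\begin{array}{c|cccc}
 &x_1&x_2&x_3&x_4\\ \hline
t^1_1&q^2x_1&qx_2&qx_3&x_4\\
t^1_2&qQx_2&0&Qx_4&0\\
t^2_1&qQx_3&Qx_4&0&0\\
t^2_2&x_1+Q^2x_4&qx_2&qx_3&q^2x_4
\end{array}
\]
We take for $g$ the familiar quantum Minkowski metric:
\[
g(x_1x_1)=r,\quad g(x_1x_4)=g(x_4x_1)=1,\quad
g(x_2x_3)=-1,\quad g(x_3x_2)=-q^{-2},
\]
and $g=0$ on all other monomials. Then
$g(\nu^2)=q^{-4}+q^{-6}\ne0$. It suffices to test \eqref{g} on monomials
of weight $\epsilon_m-\epsilon_n$. Modulo $\C x_4x_4$, the operators
$t^1_1$ and $t^2_2$ multiply $x_1x_4$, $x_4x_1$, $x_2x_3$, $x_3x_2$,
$x_4x_4$ by $q^2$, while $t^1_2$ kills $x_3x_4$, $x_4x_3$ and $t^2_1$
kills $x_2x_4$, $x_4x_2$. The six remaining cases are
\begin{align*}
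g\,t^1_1(x_1x_1)&=q^4r-q^2Q^2=q^2r,&
g\,t^2_2(x_1x_1)&=-Q^2+r+2Q^2=q^2r,\\
g\,t^1_2(x_1x_3)&=q^2Q-q^2Q=0,&
g\,t^1_2(x_3x_1)&=-Q+Q=0,\\
g\,t^2_1(x_2x_1)&=q^2Q-q^2Q=0,&
g\,t^2_1(x_1x_2)&=-Q+Q=0.
\end{align*}
This proves \eqref{g}.
\end{Proof}

\noindent Remark. The comparison for $GL_q(N)$ in \cite{Sch1} follows in
the same way. By \eqref{t}, the quantum determinant acts on $T^k$ with
the single eigenvalue $\gamma^k$, where $\gamma=z^Nq^2$. If
$\gamma^2\ne1$, it can replace $u^1_1$ in the proof of (i), for every
$N\ge2$. If $\gamma=1$, the proof above is unchanged. If $\gamma=-1$,
the eigenvalues of $u^1_1$ on $T^k_0$ are $\pm z^n$ with $n\equiv k$
modulo $N$, and for $N=2$ those on $T^2_0$ are $-q^{c-2}\ne1$; so the
proof of (i) applies again. Hence the three ideals of $\G_{+,z}$ agree
unless $N=2$ and $z^2=q^{-2}$.

\end{document}
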